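\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\La}{\ensuremath{\Lambda}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\qed}{\hfill \mbox{$\Box$}\medskip}
\newenvironment{proof}{\noindent {\it proof:}}{\qed \par}
\newenvironment{proofof}[1]{\noindent {\it proof of #1:}}{\qed \par}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Orlik-Solomon algebras and Tutte polynomials:\\ a proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Orlik-Solomon ($OS$) algebra of a simple matroid determines its
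characteristic polynomial. Eschenbrenner and Falk showed that it does not
determine the Tutte polynomial, and that counterexamples can be built around
any connected simple matroid.

We give a short proof of their theorem, over any commutative ring. The two
matroids are obtained by attaching one circuit at two different points.
A single identity gives a homomorphism of $OS$ algebras, and exchanging the
two points gives its inverse. The Tutte polynomials differ because the
numbers of bases do. No structure theorem for $OS$ algebras is used.
\end{abstract}

\section{Introduction}

Let $M$ be a simple matroid. Its {\em Orlik-Solomon} ($OS$) algebra $A(M)$
has an exterior generator for each point and a relation for each circuit.
When $M$ comes from a complex hyperplane arrangement, this is the cohomology
algebra of the complement \cite{OS}. The Hilbert series of $A(M)$ carries the
same information as the characteristic polynomial of $M$, a specialization of
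the Tutte polynomial $T_M(x,y)$. C.~Eschenbrenner and M.~Falk
\cite[Theorem 1.1]{EF} proved that the whole of $T_M(x,y)$ cannot be recovered
from $A(M)$. Our aim is a simpler proof of their result.

\begin{theorem}\label{main}
Let $M_0$ be a simple matroid with at least one circuit, for instance a
connected simple matroid with more than one point. For every $n\geq 3$ there
are simple matroids $M_n$ and $M'_n$ of rank $\rk(M_0)+n-1$ such that
\begin{enumerate}
\item both contain $M_0$ as a submatroid;
\item $A(M_n)\cong A(M'_n)$ as graded algebras;
\item $T_{M_n}(x,y)\neq T_{M'_n}(x,y)$.
\end{enumerate}
\end{theorem}

In \cite{EF} the hypothesis ``connected'' is taken to exclude a lone isthmus;
Remark \ref{free} deals with that degenerate case. The argument also gives
\cite[Corollary 1.2]{EF}, in the stronger form recorded in \cite{FK}.

\begin{corollary}\label{cor}
For every $m\geq 1$, each simple matroid $M_0$ has $m$ simple extensions with
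isomorphic $OS$ algebras and pairwise distinct Tutte polynomials.
\end{corollary}

The original proof constructs a surjection $A(M_n)\to A(M'_n)$. To show that
it is injective, the authors compute both Tutte polynomials by induction,
specialize to characteristic polynomials, and apply the theorem of Orlik and
Solomon on the Hilbert series. They also give a topological proof of (ii),
which needs a complex realization of $M_0$ and the identification of $A(M)$
with cohomology. Falk \cite[Section 3]{F} later derived (ii) from a tensor
product formula for the affine $OS$ algebra of a parallel connection of
pointed matroids. Injectivity there again comes from the Hilbert series and a
formula for characteristic polynomials. The worked example in \cite{FK} also
ends with a dimension count. Structure theorems for $OS$ algebras of parallel
connections appear as well in work of G.~Denham \cite[Section 4.5]{D} and of
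T.~Le, C.~Lowen and J.~McCullough \cite[Theorem 6.3]{LLM}, whose proofs we
have not compared with ours in detail.

We borrow several ideas. The matroids are those of \cite{EF}, and our
substitution is a slight variant of the one used there. Evaluation at $(1,1)$
occurs in the last step of that paper's proof, for which R.~Stanley is
credited. Viewing a direct sum as a parallel connection at an isthmus, and
then moving the base point, is Falk's idea, and the existence of the
isomorphism in Theorem \ref{move} below follows from \cite{F} or \cite{LLM}.
What we add is a direct, symmetric verification. It never determines either
algebra, or its dimension, and so it needs no Hilbert series, characteristic
polynomials, affine algebras, tensor products or deletion-contraction.

The plan is as follows. In Section 2 we form a matroid $N_q$ by attaching a
circuit to a matroid $N$ at a point $q$. In Section 3 we show that $A(N_q)$
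does not depend on $q$. In Section 4 we see that the number of bases of $N_q$
does, and this finishes the proof. The last section contains Corollary
\ref{cor} and some remarks.

\section{The construction}

Our matroid terminology follows \cite{Ox}. Fix $n\geq 3$, a simple matroid
$N$ on a set $E$, and a set $Z$ of $n-1$ new points.

\begin{definition}\label{attach}
For $q\in E$, let $N_q$ be the matroid on $E\cup Z$ whose circuits are the
circuits of $N$ together with the sets
$$X\cup Z,\quad\text{where $X=\{q\}$, or $X=C-q$ for a circuit $C$ of $N$
containing $q$.}$$
\end{definition}

This is the usual parallel connection of $N$ with the $n$-point circuit
$Z\cup q$; see \cite{Bry} or \cite[Section 7.1]{Ox}. For a graph, it amounts
to joining the ends of the edge $q$ by a new path with edge set $Z$. Each new
circuit contains $Z$ and has at least three points. Hence $N_q$ is simple,
and its restriction to $E$ is $N$.

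\section{An algebra isomorphism}

Fix a commutative ring of coefficients. For a simple matroid $M$, let \La\ be
the exterior algebra with a generator $e_i$ of degree one for each point $i$.
Write $e_S=\prod_{i\in S}e_i$, all products being taken in a fixed order. Let
$\partial$ be the graded derivation of \La\ with $\partial e_i=1$ for all $i$.
Thus $\partial(ab)=(\partial a)b+(-1)^{\deg a}a\,\partial b$ and
$\partial^2=0$.

\begin{definition}
The {\em $OS$ algebra} of $M$ is $A(M)=\La/I(M)$, where the ideal $I(M)$ is
generated by the elements $\partial e_C$, for $C$ a circuit of $M$.
\end{definition}

We use two immediate and familiar consequences of the definition:
\begin{equation}\label{basic}
\partial I(M)\subseteq I(M),\qquad\text{and}\qquad
e_C\in I(M)\ \text{ for each circuit $C$.}
\end{equation}
Indeed $\partial(a\,\partial e_C)=\partial a\,\partial e_C$, and
$e_C=\pm e_i\,\partial e_C$ for $i\in C$.

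The matroids $N_q$ share the ground set $E\cup Z$, so their ideals lie in the
same algebra \La.

\begin{theorem}\label{move}
For any $p,q\in E$, the algebra map $\phi:\La\to\La$ given by
$$\phi(e_i)=e_i\quad (i\in E),\qquad \phi(e_i)=e_i-e_p+e_q\quad (i\in Z)$$
induces an isomorphism of graded algebras $A(N_q)\to A(N_p)$.
\end{theorem}

\begin{proof}
Exchanging $p$ and $q$ turns $\phi$ into its inverse. So by symmetry it is
enough to show $\phi(I(N_q))\subseteq I(N_p)$. Since $\partial\phi(e_i)=1$ for
all $i$, the map $\phi$ commutes with $\partial$. By \eqref{basic}, we then
need only check that $\phi(e_D)\in I(N_p)$ for each circuit $D$ of $N_q$.

If $D$ is a circuit of $N$, then $\phi(e_D)=e_D\in I(N_p)$. Otherwise
$D=X\cup Z$ as in Definition \ref{attach}. Put $u=\prod_{i\in Z}(e_i-e_p)$.
Collecting the terms that contain the added $e_q$, we get, for some $w\in\La$,
\begin{equation}\label{key}
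\phi(e_Xe_Z)=e_X\prod_{i\in Z}\bigl((e_i-e_p)+e_q\bigr)=e_Xu+e_Xe_qw.
\end{equation}
Now $\partial u=0$ and $e_pu=e_pe_Z$, so
$u=\partial(e_pu)=\partial(e_pe_Z)\in I(N_p)$. Also $e_Xe_q$ is either $0$ or
$\pm e_C$ for a circuit $C$ of $N$. Thus both terms on the right of
\eqref{key} lie in $I(N_p)$.
\end{proof}

\section{The Tutte polynomials}

The Tutte polynomial of a matroid $M$ is
$$T_M(x,y)=\sum_{S}(x-1)^{\rk(M)-\rk(S)}(y-1)^{|S|-\rk(S)},$$
summed over all sets $S$ of points. In particular $T_M(1,1)$ is the number
$b(M)$ of bases of $M$. Let $b_q(N)$ be the number of bases of $N$ that
contain $q$. The next lemma is a case of the standard description of the
bases of a parallel connection.

\begin{lemma}\label{count}
The rank of $N_q$ is $\rk(N)+n-2$, and $b(N_q)=(n-1)\,b(N)+b_q(N)$.
\end{lemma}

\begin{proof}
By Definition \ref{attach}, the independent sets of $N_q$ are of two kinds:
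$Y\cup W$, with $Y$ independent in $N$ and $W\subsetneq Z$; and $(Y-q)\cup Z$,
with $Y$ independent in $N$ and $q\in Y$. A set of either kind has at most
$\rk(N)+n-2$ points. Equality holds exactly when $Y$ is a basis of $N$ and,
for the first kind, $W$ omits just one of the $n-1$ points of $Z$.
\end{proof}

\begin{proofof}{Theorem \ref{main}}
Let $N$ be the direct sum of $M_0$ with an isthmus $p$, and let $q$ be a point
on a circuit of $M_0$. Set $M_n=N_p$ and $M'_n=N_q$. Both are simple and
contain $M_0$, and both have rank $\rk(M_0)+n-1$ by Lemma \ref{count}.
Their $OS$ algebras are isomorphic by Theorem \ref{move}. Since $p$ is an
isthmus and $q$ is not, every basis of $N$ contains $p$ and some basis omits
$q$. So $b_p(N)>b_q(N)$, and Lemma \ref{count} gives
$T_{M_n}(1,1)>T_{M'_n}(1,1)$.
\end{proofof}

\section{Concluding remarks}

\begin{proofof}{Corollary \ref{cor}}
Let $C_k$ denote the $k$-point circuit, and take
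$N=M_0\oplus C_3\oplus\cdots\oplus C_{m+2}$. If $q$ is a point of $C_k$, then
$b_q(N)=(1-1/k)\,b(N)$. Choose one point $q$ from each $C_k$. The resulting
$m$ matroids $N_q$ have different numbers of bases by Lemma \ref{count}, and
isomorphic $OS$ algebras by Theorem \ref{move}.
\end{proofof}

\begin{remark}\label{free}
Suppose $M_0$ has no circuit, and let $r$ be its rank. The conclusion of
Theorem \ref{main} still holds whenever $r+n-1\geq 4$. Apply the theorem to
$C_3$, with $r+n-2$ in place of $n$. The two matroids obtained have rank
$r+n-1$, and any $r$ independent points in them form a copy of $M_0$. In the
remaining cases the conclusion is false over \C: J.~Luo, T.~Wu and H.-J.~Lai
\cite{LWL} have shown that the complex $OS$ algebra of a simple matroid of
rank at most three determines its Tutte polynomial.
\end{remark}

\begin{remark}
The isthmus serves only to make $b_p(N)\neq b_q(N)$, and connected examples
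are just as easy. Let $N$ be the matroid of a square with one diagonal. Of
its eight bases, four contain the diagonal $p$ and five contain a given side
$q$. For $n=3$, the matroids $N_p$ and $N_q$ are connected and graphic of rank
four. Their $OS$ algebras are isomorphic, and they have $20$ and $21$ bases
respectively.
\end{remark}

\begin{remark}
The proof of Theorem \ref{move} applies when an arbitrary simple matroid $K$
on $Z\cup\{0\}$ is attached in place of a circuit, with $0$ identified with
$q$. The new circuits are then of two types. Those of the form $X\cup Z'$,
with $Z'\cup\{0\}$ a circuit of $K$, are handled by \eqref{key} with $Z'$ in
place of $Z$. For a circuit $D\subseteq Z$ of $K$, the element $\partial e_D$
is, like $u$, a product of differences $e_i-e_j$, here with $i,j\in Z$, so
$\phi$ fixes it. Taking $p$ to be an isthmus, we recover
\cite[Theorem 3.8]{F}: the direct sum of two simple matroids has the same
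$OS$ algebra as their parallel connection with an isthmus added.
\end{remark}

\end{document}
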